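# From Model Averaging Back to Model Selection: A Comparison for Linear Models with Arbitrary Design

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

For nested linear models, model averaging (MA) can at most halve the risk of model selection (MS). For non-nested models, it can reduce the order of the risk at particular coefficient vectors. We prove that no estimator can do so on average. For every design matrix, and every parameter set closed under shrinking coefficients and changing their signs, the average risk of any estimator is at least a constant times that of the oracle subset regression. The constant depends only on the errors, which may be heteroscedastic, autocorrelated and non-normal. With normal errors, we convert any estimator into a subset selection rule with at most twice its risk, simultaneously under all normal scale mixture distributions of the coefficients. The factor two is sharp. We also give conditions for a substantial gain, a sharp bound at fixed coefficients, and an ordering of the predictors under which nested MA reproduces any lasso or ridge fit.

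*Some key words:* Bayes risk, best subset selection, model averaging, non-nested models, ordering of predictors, risk comparison.

## 1 Introduction

Given many candidate regressions, model selection (MS) reports one least squares fit, while model averaging (MA) reports a convex combination of the fits. Each approach has procedures that are asymptotically as good as its own oracle (Li, 1987; Hansen, 2007; Wan et al., 2010). Such results do not say how much is gained by averaging.

Peng and Yang (2022) studied this gain for nested orthonormal series. Xu and Zhang (2022) allowed general nested designs and general error covariances. They showed that, for correctly ordered predictors, MA at most halves the oracle risk, and they left open both the non-nested comparison and the choice of the ordering. G. Cui and Yang (2026) characterized the nested gain for any fixed ordering. For all subsets of an orthogonal basis, Peng et al. (2025) and Peng (2025) studied how closely the MA oracle can be approached.

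Correlated non-nested models behave differently. B. Cui and Yang (2026) described the oracle gain under conditions on a reoptimization path, and exhibited designs in which MA improves the order of the risk. This raises a basic question. Is subset selection inefficient in order for some designs, or is it inefficient only at special coefficient vectors? The same question underlies comparisons of subset selection with shrinkage (Hastie et al., 2020).

We answer it for every design, with no restriction on the correlations, the rank or the number of predictors. Our contributions are as follows.

**(i)** Averaged over any solid parameter set, such as an axis-aligned ellipsoid, an $\ell_q$ ball or a set of sparse vectors, no estimator improves the order of the oracle MS risk. For orthogonal designs, comparisons of this kind go back to Donoho et al. (1990) and reduce to one coordinate at a time. That reduction is unavailable for correlated predictors.

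**(ii)** For normal errors and normal scale mixtures of coefficients, the sharp factor between feasible MS and any estimator is two. An equally weighted average of $N$ subset regressions is within a factor $1+1/N$.

**(iii)** At a fixed coefficient vector, averaging can square the convergence rate of selection, and can do no more.

**(iv)** Every lasso or ridge fit is a nested model average for an explicit data-driven ordering. For normal coefficients, this gives an ordering and weights that are optimal among all estimators.

Section 2 gives the setting and four questions. Section 3 compares MS with MA, and Section 4 compares weight sets. Section 5 contains two examples and Section 6 concludes. The proofs are in the Appendix.

## 2 Model Setting and Questions

Let
$$y=\mu+\varepsilon,\qquad \mu=X\beta,\qquad E\varepsilon=0,\qquad \operatorname{Cov}(\varepsilon)=\Omega,$$
where $X=(x_1,\dots,x_p)$ is any nonrandom $n\times p$ matrix. For $S\subseteq\{1,\dots,p\}$, let $P_S$ be the projection onto the span of $\{x_j:j\in S\}$, with $P_\emptyset=0$. Let $\mathcal W$ be the simplex of weights indexed by all subsets, and put $\hat\mu(w)=\sum_S w_SP_Sy$.

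An *estimator* $\delta$ is a measurable function of $y$, possibly randomized. Its risk is $R(\delta,\beta)=E\|\delta-\mu\|^2$. An *MS rule* is an estimator $P_{\hat S}y$, and an *MA rule* is an estimator $\hat\mu(\hat w)$ with $\hat w\in\mathcal W$. We write their risks as $R(\hat S,\beta)$ and $R(\hat w,\beta)$. The oracle MS risk is
$$R^*(\beta)=\min_S\{\|(I-P_S)\mu\|^2+\operatorname{tr}(P_S\Omega)\}.$$

At a single $\beta$, the constant estimator $X\beta$ has zero risk, so a comparison with all estimators must range over many values of $\beta$. For a distribution $\pi$, write
$$\bar R(\delta,\pi)=\int R(\delta,\beta)\,d\pi,\qquad \bar R^*(\pi)=\int R^*(\beta)\,d\pi .$$

Call a Borel set $\Theta$ *solid* if $\beta\in\Theta$ and $|b_j|\le|\beta_j|$ for all $j$ imply $b\in\Theta$. We use two classes of distributions.

- The class $\Pi$. Given the set of nonzero coefficients, those coefficients have a joint density that depends only on their absolute values and is non-increasing in each. This includes the uniform distribution on every solid set of finite positive volume. Neither independence nor convexity is required.
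- The class $\Pi_0\subset\Pi$. Here $\beta\mid D\sim N(0,D)$, where $D=\operatorname{diag}(d_1,\dots,d_p)\succeq0$ has an arbitrary distribution. This includes the usual spike-and-slab, Laplace, Student and horseshoe priors and their hierarchical versions.

Our questions are the following.

- **Q1.** Can any estimator have a smaller order of average risk than subset selection?
- **Q2.** How large can the gain be, and when is it substantial?
- **Q3.** What is gained by leaving $\mathcal W$, and what is lost by using discrete weights?
- **Q4.** How should the predictors be ordered for nested MA?

## 3 Comparisons of MS and MA Procedures

### 3.1 A Comparison with the Oracle MS

**Assumption 1.** We have $\Omega\preceq c_2I$, and $\varepsilon$ has a weakly differentiable density whose Fisher information matrix for location is at most $c_1^{-1}I$.

For normal errors this says $c_1I\preceq\Omega\preceq c_2I$, which is the error condition of Xu and Zhang (2022). It also covers $\varepsilon=\Omega^{1/2}e$, where $\Omega$ is positive definite and the $e_i$ are independent standardized variables with bounded Fisher information. The Cramér–Rao inequality gives $c_1\le c_2$.

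**Theorem 1 (Answer to Question Q1).** *Suppose that Assumption 1 holds. For every design $X$, every $\pi\in\Pi$ and every estimator $\delta$,*
$$\bar R^*(\pi)\le 2^{20}\,\frac{c_2}{c_1}\,\bar R(\delta,\pi).\tag{3.1}$$
*Moreover, the MS rule $\hat S\in\arg\min_S\|P_Sy-\delta\|$ satisfies*
$$\bar R(\hat S,\pi)\le 2^{22}\,\frac{c_2}{c_1}\,\bar R(\delta,\pi).\tag{3.2}$$

The numerical constants have not been optimized. What matters is that they do not depend on $n$, $p$, $X$ or $\pi$.

The estimator $\delta$ may use knowledge of $\pi$ and of the error distribution. It may be Mallows or jackknife MA after any data-driven screening, Bayesian MA, the lasso or a random forest. Markov's inequality gives a frequentist form of the result.

**Corollary 1.** *Suppose that Assumption 1 holds and that $\Theta$ is solid with finite positive volume. If some estimator has risk at most $r$ throughout $\Theta$, then there is an MS rule whose risk is at most $tr$ outside a fraction $2^{22}c_2/(c_1t)$ of $\Theta$, for every $t>0$.*

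**Remark 1.** The MA oracle uses $\beta$ and is not an estimator, so Theorem 1 does not bound its risk. The theorem shows that if this oracle improves the order of the average risk, then no procedure can attain the improvement.

**Remark 2.** Neither property defining $\Pi$ can be dropped. Example 5.2 shows this for sign symmetry. For monotonicity, take $X=I$, standard normal errors and $\beta_j=\pm a$ with $a$ large. The signs can then be recovered with negligible risk, while $R^*(\beta)=n$.

### 3.2 A Comparison with Feasible MS

**Assumption 2.** We have $\varepsilon\sim N(0,\sigma^2I)$ with $\sigma>0$.

Given an estimator $\delta$ and $N\in\{1,2,\dots,\infty\}$, let $\hat w^{(N)}$ be the least-norm minimizer over $\mathcal W$ of
$$\|\delta-\hat\mu(w)\|^2+\frac1N\sum_Sw_S\|\delta-P_Sy\|^2.\tag{3.3}$$
For $N=1$, this is the $Q$-aggregation criterion of Rigollet (2012) and Dai et al. (2012), with $\delta$ in place of the response. It does not involve $\sigma$ or $\pi$.

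**Theorem 2 (Answer to Question Q2: the largest gain).** *Suppose that Assumption 2 holds. Let $X$ and $\delta$ be arbitrary, and draw $\hat S$ from the distribution $\hat w^{(1)}$. Then, for all $\sigma>0$ and all $\pi\in\Pi_0$,*
$$\bar R(\hat S,\pi)\le2\bar R(\delta,\pi)\qquad\text{and}\qquad\bar R^*(\pi)\le2\bar R(\delta,\pi).$$
*In the first inequality, no MS rule achieves a constant smaller than $2$ in general.*

Thus the factor two known for nested models holds, in average risk, against all estimators and for all designs. It is classical that a draw from the posterior has twice the Bayes risk. Such a draw requires the prior and is not a least squares fit. Theorem 2 gives one subset regression that serves all of $\Pi_0$, including distributions with no zero coefficients.

We next ask when the gain is substantial. Let $\pi=N(0,D)$, let $\lambda_i$ be the eigenvalues of $XDX^\top/\sigma^2$, and put
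$$h_i=\frac{\lambda_i}{1+\lambda_i},\qquad B=\sum_ih_i(1-h_i),\qquad V=\sum_ih_i^2 .$$
Define $\Delta=\inf_{\hat S}\bar R(\hat S,\pi)-\inf_{\hat w}\bar R(\hat w,\pi)$, where the infima range over all MS and MA rules.

**Theorem 3 (Answer to Question Q2: substantial and negligible gains).** *Suppose that Assumption 2 holds and $\pi=N(0,D)$.*

*(i) For every design, $\inf_{\hat w}\bar R(\hat w,\pi)=\sigma^2(B+V)$ and $\Delta\le2\sigma^2\sqrt{BV}$.*

*(ii) If the columns can be rescaled so that $I\preceq X^\top X\preceq\kappa I$, then*
$$\Delta\asymp\sigma^2\sum_ih_i^2(1-h_i),$$
*with constants depending only on $\kappa$.*

The eigenvalues $\lambda_i$ take over the role of the grouped variable importance of Xu and Zhang (2022). If $\lambda_i\asymp ne^{-ci}$ and $p\ge\log n$, then $B=O(1)$ and $V\asymp\log n$, so the relative gain vanishes for every design. If $\lambda_i\asymp ni^{-2\alpha}$ with $\alpha>1/2$ and $p\ge n^{1/(2\alpha)}$, the gain is a nonvanishing fraction of the risk for every well-conditioned design.

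### 3.3 A Comparison at Fixed Coefficients

Without averaging over $\beta$, the following bound holds for any errors and any candidate family.

**Proposition 1.** *Let $\hat w$ be any MA rule, and draw $\hat S$ from $\hat w$. For every $\beta$,*
$$R(\hat S,\beta)^2\le R(\hat w,\beta)\,\{\|\mu\|^2+\operatorname{tr}\Omega\}.$$

Suppose that $\|\mu\|^2+\operatorname{tr}\Omega=O(n)$ and that MA has risk $\rho_n$ per observation. Then MS attains $O(\sqrt{\rho_n})$. Example 5.1 shows that the inequality is asymptotically sharp, including its constant.

## 4 Comparisons of MAs with Different Weight Sets

### 4.1 Unrestricted and Discrete Weights

For finite $N$, draw $S_1,\dots,S_N$ independently from $\hat w^{(N)}$ and put $\hat\mu_N=N^{-1}\sum_kP_{S_k}y$. This is an MA rule with weights in $\{0,1/N,\dots,1\}$. Put $\hat\mu_\infty=\hat\mu(\hat w^{(\infty)})$.

**Theorem 4 (Answer to Question Q3).** *Suppose that Assumption 2 holds. For every $X$, $\delta$, $N$ and $\pi\in\Pi_0$,*
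$$\bar R(\hat\mu_N,\pi)\le\Big(1+\frac1N\Big)\bar R(\delta,\pi).$$
*For finite $N$, no rule with weights in $\{0,1/N,\dots,1\}$ achieves a factor below $1+1/(2N-1)$ in general.*

The case $N=\infty$ shows that nothing is gained, under $\Pi_0$, by negative weights or by weights that do not sum to one.

### 4.2 Weights Supported on Nested Models

Call $b\in\mathbb R^p$ *sign-consistent* if
$$b_j\,x_j^\top(y-Xb)\ge0\quad\text{for all }j.\tag{4.1}$$
Consider any criterion $\|y-Xb\|^2+\operatorname{pen}(|b_1|,\dots,|b_p|)$ whose penalty is finite and non-decreasing in each argument. Every local minimizer is sign-consistent, since otherwise a small decrease of some $|b_j|$ would lower the criterion. This covers ridge regression, the lasso, the elastic net, SCAD and SLOPE.

**Theorem 5 (Answer to Question Q4).** *Let $X$ be arbitrary and let $b$ be sign-consistent. There is an ordering of the predictors such that $Xb$ is a convex combination of the least squares fits on its first $0,1,\dots,p$ predictors. The ordering and the weights can be computed with at most $p$ least squares fits.*

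The ordering comes from a backward elimination. Move $b$ directly away from a least squares coefficient vector on its support until a coordinate reaches zero. Place that predictor last, and repeat. This reverses the geometry of least angle regression (Efron et al., 2004), which moves toward successive least squares fits.

**Corollary 2.** *Suppose that Assumption 2 holds.*

*(i) For every design and $\pi=N(0,D)$, applying Theorem 5 to $b=DX^\top(\sigma^2I+XDX^\top)^{-1}y$ gives a nested MA rule that minimizes $\bar R(\cdot,\pi)$ among all estimators.*

*(ii) For an orthogonal design and any $\delta$, there is a nested MA rule whose average risk is at most that of $\delta$ for all $\pi\in\Pi_0$.*

## 5 Two Examples

In both examples $\varepsilon\sim N(0,I)$. The lower bounds hold for every MS rule, even one that knows $\beta$. Details are in Appendix A.6.

**Example 5.1 (Averaging squares the rate).** The mechanism is that of Example 1 of B. Cui and Yang (2026), modified so that all subsets are controlled.

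Let $n=1+L(g-1)$, and split $\mathbb R^n$ into the span of a unit vector $f$ and orthogonal subspaces $U_1,\dots,U_L$ of dimension $g-1$. Let $s_{l1},\dots,s_{lg}$ be the vertices of a centered regular simplex in $U_l$. Take the predictors $x_{li}=\eta f+s_{li}$, with $\eta>0$ small, and the mean $\mu=\sqrt{2g}\,f$.

The equally weighted average of the $L$ group models has risk $1+(g-1)/L$. If $L\to\infty$ and $L=o(g)$, every MS rule has risk at least $\{1-o(1)\}g$. Proposition 1 is therefore an asymptotic equality.

**Example 5.2 (A data-driven ordering improves the rate).** Let $n=p+1$, let $f,u_1,\dots,u_p$ be orthonormal, and put $x_j=f+u_j$. Let $\Theta^+=[0,2p^{-1/2}]^p$.

The nested MA rule that Theorem 5 builds from ridge regression with $D=p^{-1/2}I$ has risk at most $6$ on $\Theta^+$. Outside a vanishing fraction of $\Theta^+$, every MS rule has risk at least $cn^{1/4}$, for some $c>0$.

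So the nested factor-two bound fails once the ordering depends on the data. By Theorem 1, no such separation is possible on the symmetric box $[-2p^{-1/2},2p^{-1/2}]^p$. The gain comes from the common sign of the coefficients.

## 6 Conclusion

Correlation among predictors does not by itself make subset selection inefficient in order. For every design, an attainable gain in order is confined to a small part of any solid parameter set, relative to the worst-case risk of the competing estimator. Under normal errors and normal scale mixtures, the average gain is at most a factor two.

Some questions remain. We have not determined the best constant over the whole class $\Pi$, or the exact constant in Theorem 4 for $1<N<\infty$. The MS rules in Theorems 1 and 2 involve all subsets, and we make no claim that they can be computed quickly. Finally, our risks are for a fixed design, and prediction at new design points needs a separate analysis.

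## Appendix

### A.1 Two Lemmas and Their Proofs

The first lemma is due to Leamer and Chamberlain (1976). Its use for choosing columns follows Dereziński et al. (2020).

**Lemma A.1.** *Let $D\succeq0$ be diagonal and $K=XDX^\top$. The weights*
$$w_S=\frac{\det(X_S^\top X_S)\prod_{j\in S}d_j}{\det(I+K)}$$
*belong to $\mathcal W$ and satisfy $\sum_Sw_SP_S=K(I+K)^{-1}$.*

*Proof.* For symmetric $M$, Sylvester's identity and expansion in principal minors give
$$\det(I+K+tKM)=\sum_S\det\{X_S^\top(I+tM)X_S\}\prod_{j\in S}d_j .$$
Terms with linearly dependent columns vanish for all $t$. Setting $t=0$ gives $\sum_Sw_S=1$. Differentiating at $t=0$ gives $\operatorname{tr}\{(I+K)^{-1}KM\}=\sum_Sw_S\operatorname{tr}(P_SM)$ for every $M$. ∎

Suppose that $E\beta\beta^\top\preceq D$ and $\Omega\preceq cI$. Lemma A.1, applied to $tD$ with $t>0$, gives
$$ER^*(\beta)\le\min_SER(S,\beta)\le\sum_Sw_SER(S,\beta)\le(1+ct)\operatorname{tr}\{K(I+tK)^{-1}\}.\tag{A.1}$$

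The second lemma is the main step toward Theorem 1. A uniform distribution has infinite Fisher information, so the van Trees inequality does not apply to it. We smooth the distribution, apply that inequality, and then use entropy to remove the smoothing.

The standard ingredients are Stam's score argument and de Bruijn's identity (Stam, 1959), the van Trees inequality (Gill and Levit, 1995), and the I-MMSE identity (Guo et al., 2005). Sign symmetry makes the Fisher information matrix diagonal, as in Hao and Jog (2018). Below, $e_j$ is the $j$th coordinate vector.

**Lemma A.2.** *Let $\xi\in\mathbb R^p$ be bounded, with a density $g$ that is invariant under changes of sign of its coordinates. Suppose that, for a set $J$ and some $a\ge1$,*
$$\int|g(x+ue_j)-g(x)|\,dx\le a|u|\qquad(j\in J,\ u\in\mathbb R).$$
*Let $y=A\xi+\varepsilon$, where $\varepsilon$ is independent of $\xi$ and satisfies Assumption 1 with $c_1=1$. If $\lambda_i$ are the eigenvalues of $A_J^\top A_J$, then every estimator satisfies*
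$$E\|\delta-A\xi\|^2\ge\frac1{64a^2}\sum_i\frac{\lambda_i}{1+\lambda_i}.$$

*Proof.* It suffices to treat bounded continuous nonrandomized $\delta$, since such functions approximate $E(A\xi\mid y)$ in $L^2$. We may also assume that $\varepsilon$ has an independent nondegenerate normal component. Adding one does not increase the Fisher information, and the risk of $\delta$ converges as its variance tends to zero. The densities of the observations below are then smooth, and their entropies are finite and continuous in the parameters.

*Step 1: smoothing.* Let $Z$ have independent standard normal coordinates in $J$ and zeros elsewhere. For $t>0$ put
$$\xi_t=\xi+\sqrt t\,Z,\qquad \zeta=t^{-1/2}E(Z_J\mid\xi_t).$$
We claim that
$$E\zeta\zeta^\top\preceq k_tI,\qquad k_t=2a/\sqrt t.\tag{A.2}$$
As a function of $\xi_t$, the variable $\zeta_j$ is odd in coordinate $j$ and even in the others. Hence $E\zeta\zeta^\top$ is diagonal.

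By Jensen's inequality, $tE\zeta_j^2\le E\psi^2$, where $\psi=E(Z_j\mid\xi+\sqrt tZ_je_j)$. Write $g_\pm(x)=g(x\pm\sqrt t\,ze_j)$, and let $\varphi$ be the standard normal density. Then
$$E\psi^2=E(Z_j\psi)=\int_0^\infty z\varphi(z)\int\psi\,(g_--g_+)\,dx\,dz.$$
Apply the Cauchy–Schwarz inequality with weight $\varphi\,|g_--g_+|$. In the factor containing $\psi^2$, use $|g_--g_+|\le g_-+g_+$. This gives
$$E\psi^2\le(E\psi^2)^{1/2}\Big(2a\sqrt t\int_0^\infty z^3\varphi(z)\,dz\Big)^{1/2}.$$
The last integral equals $\sqrt{2/\pi}<1$, and (A.2) follows.

*Step 2: an auxiliary observation.* Let $\mu_t=A\xi_t$, with $\xi_0=\xi$. Let $Z'\sim N(0,I_n)$ be independent of everything else. For $0\le\gamma\le1$ put
$$Y=(\mu_t+\varepsilon,\ \sqrt\gamma\,\mu_t+Z').$$
Let $H(t,\gamma)$ be the differential entropy of $Y$, and let $M(t,\gamma)=E\|\mu_t-E(\mu_t\mid Y)\|^2$. We must bound $M(0,0)$ from below.

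Let $s$ be minus the gradient of the log density of $Y$, and let $\tilde A$ stack $A_J$ above $\sqrt\gamma A_J$. The I-MMSE identity, applied conditionally on $\mu_t+\varepsilon$, and de Bruijn's identity state that
$$H(t,1)-H(t,0)=\frac12\int_0^1M(t,\gamma)\,d\gamma,\qquad \partial_tH(t,\gamma)=\frac12E\|\tilde A^\top s(Y)\|^2.\tag{A.3}$$

Let $f_\varepsilon$ be the error density and put $\rho=-\nabla\log f_\varepsilon(\varepsilon)+\sqrt\gamma Z'$. This vector has mean zero, is independent of $\xi_t$, and satisfies $E\rho\rho^\top\preceq2I$.

For a smooth compactly supported $\phi$, integrate $E\{\tilde A^\top\nabla\phi(Y)\}$ by parts in three ways: in $Z$, in $(\varepsilon,Z')$, and in $Y$. The results are equal for all $\phi$, so
$$E(\zeta\mid Y)=E(A_J^\top\rho\mid Y)=\tilde A^\top s(Y).\tag{A.4}$$

*Step 3: two bounds.* Let $v_i$ be orthonormal eigenvectors of $A_J^\top A_J$. Put $\alpha_i=v_i^\top\zeta$ and $\rho_i=v_i^\top A_J^\top\rho$. These two variables are uncorrelated, with second moments at most $k_t$ and $2\lambda_i$. Define
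$$\Psi_t=\sum_i\frac{\lambda_i}{k_t+2\lambda_i}.$$

By (A.4), $v_i^\top\tilde A^\top s(Y)=E\{q\alpha_i+(1-q)\rho_i\mid Y\}$ for every $q$. Taking $q=2\lambda_i/(k_t+2\lambda_i)$ bounds its second moment by $2\lambda_ik_t/(k_t+2\lambda_i)$. Therefore
$$0\le\partial_tH(t,\gamma)\le k_t\Psi_t.\tag{A.5}$$

For $\lambda_i>0$, the vectors $u_i=A_Jv_i/\sqrt{\lambda_i}$ are orthonormal. By (A.4), $\alpha_i-\rho_i$ is orthogonal to all square-integrable functions of $Y$. Also $E(\mu_t\rho_i)=0$ and $E(\mu_t\zeta^\top)=A_J$. Hence
$$E\big[u_i^\top\{\mu_t-E(\mu_t\mid Y)\}\,(\alpha_i-\rho_i)\big]=\sqrt{\lambda_i}.$$
The Cauchy–Schwarz inequality and summation over $i$ give
$$M(t,\gamma)\ge\Psi_t.\tag{A.6}$$

*Step 4: removing the smoothing.* Take $\tau=(16a)^{-2}$. Then $k_\tau=32a^2$ and $\int_0^\tau k_t\,dt=1/4$, and $\Psi_t\le\Psi_\tau$ for $t\le\tau$. By (A.5),
$$H(0,1)\ge H(\tau,1)-\Psi_\tau/4,\qquad H(0,0)\le H(\tau,0).$$
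Since $M(0,\gamma)\le M(0,0)$, (A.3) and (A.6) yield
$$\tfrac12M(0,0)\ge H(0,1)-H(0,0)\ge H(\tau,1)-H(\tau,0)-\tfrac14\Psi_\tau\ge\tfrac14\Psi_\tau .$$
Finally, $\Psi_\tau\ge(32a^2)^{-1}\sum_i\lambda_i/(1+\lambda_i)$. ∎

### A.2 Proof of Theorem 1

Dividing $y$ and $X$ by $\sqrt{c_1}$, we may assume $c_1=1\le c_2$. Both sides of (3.1) are linear in $\pi$, and deleting predictors can only increase $R^*$. After conditioning on the support of $\beta$, we may therefore assume that $\pi$ has a density on $\mathbb R^p$.

The superlevel sets of this density are solid. By the layer-cake formula and monotone convergence, it suffices to treat the uniform distribution on a bounded solid set $\Theta$ of positive volume.

For $l\in\mathbb Z^p$, define
$$\Theta_l=\{\beta\in\Theta:2^{l_j-1}<|\beta_j|\le2^{l_j}\text{ for all }j\},\qquad\pi_l=\pi(\Theta_l),$$
$$K_l=\sum_j4^{l_j}x_jx_j^\top,\qquad \ell_j(l)=4^{l_j}x_j^\top(I+K_l)^{-1}x_j\in[0,1].$$
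Put $T=\sum_l\pi_l\sum_j\ell_j(l)$. We bound both sides of (3.1) in terms of $T$.

*Upper bound for the oracle.* Given $\beta\in\Theta_l$, the matrix $E\beta\beta^\top$ is diagonal by sign symmetry, with entries at most $4^{l_j}$. Applying (A.1) with $t=1$ in each cell gives
$$\bar R^*(\pi)\le(1+c_2)T\le2c_2T.\tag{A.7}$$

*Discarding thin directions.* Let $J_l=\{j:\pi_{l-e_j}\le8\pi_l\}$. Since $K_{l+e_j}\succeq K_l$, we have $\ell_j(l+e_j)\le4\ell_j(l)$. For each $j$, it follows that
$$\sum_{l:\,j\notin J_l}\pi_l\ell_j(l)\le\frac18\sum_l\pi_{l-e_j}\ell_j(l)=\frac18\sum_l\pi_l\ell_j(l+e_j)\le\frac12\sum_l\pi_l\ell_j(l).$$
Consequently,
$$\sum_l\pi_l\sum_{j\in J_l}\ell_j(l)\ge T/2.\tag{A.8}$$

*Lower bound in one cell.* Fix $l$ with $\pi_l>0$, and fix $j$. Because $\Theta$ is solid, a line in direction $e_j$ meets $\Theta_l$ in at most two intervals. Shifting them by $2^{l_j}u$ produces a symmetric difference of length at most $4\cdot2^{l_j}|u|$.

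If the line meets $\Theta_l$, then solidity implies that it meets $\Theta_{l-e_j}$ in the whole set $\{2^{l_j-2}<|\beta_j|\le2^{l_j-1}\}$. That set has length $2^{l_j-1}$.

Let $g$ be the density of $\xi=(2^{-l_j}\beta_j)_j$ given $\beta\in\Theta_l$. Fubini's theorem now gives
$$\int|g(x+ue_j)-g(x)|\,dx\le8|u|\,\frac{\pi_{l-e_j}}{\pi_l}\le64|u|\qquad(j\in J_l).$$
Apply Lemma A.2 with $a=64$ and $A=X\operatorname{diag}(2^{l_j})$. With $K'=\sum_{j\in J_l}4^{l_j}x_jx_j^\top\preceq K_l$, we obtain
$$E(\|\delta-\mu\|^2\mid\beta\in\Theta_l)\ge2^{-18}\operatorname{tr}\{K'(I+K')^{-1}\}\ge2^{-18}\sum_{j\in J_l}\ell_j(l).$$
Together with (A.8), this gives $\bar R(\delta,\pi)\ge2^{-19}T$. Then (A.7) proves (3.1).

For (3.2), let $S^*$ attain $R^*(\beta)$. By the definition of $\hat S$,
$$\|P_{\hat S}y-\mu\|\le\|P_{S^*}y-\delta\|+\|\delta-\mu\|\le\|P_{S^*}y-\mu\|+2\|\delta-\mu\|.$$
Thus $R(\hat S,\beta)\le2R^*(\beta)+8R(\delta,\beta)$, and (3.2) follows. ∎

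### A.3 Proofs of Theorems 2 and 4 and Proposition 1

Let $\mathcal C=\{\hat\mu(w):w\in\mathcal W\}$ and $Q(v)=v^\top(y-v)$. Since $\|P_Sy\|^2=y^\top P_Sy$, every $w\in\mathcal W$ and $z\in\mathbb R^n$ satisfy
$$\sum_Sw_S\|P_Sy-z\|^2=\|\hat\mu(w)-z\|^2+Q\{\hat\mu(w)\}.\tag{A.9}$$
Hence $\hat v=\hat\mu(\hat w^{(N)})$ minimizes over $\mathcal C$ the function
$$F(v)=(1+1/N)\|\delta-v\|^2+Q(v)/N.$$
This function is quadratic with Hessian $2I$, and $\mathcal C$ is convex. Therefore $F(m)\ge F(\hat v)+\|\hat v-m\|^2$ for all $m\in\mathcal C$.

Also $F(\hat v)\ge Q(\hat v)/N$. Taking the expectation $E'$ over the draws $S_1,\dots,S_N$ only, we get
$$E'\|\hat\mu_N-m\|^2=\|\hat v-m\|^2+\frac{Q(\hat v)}N\le\Big(1+\frac1N\Big)\|\delta-m\|^2+\frac{Q(m)}N\qquad(m\in\mathcal C).\tag{A.10}$$

By linearity in $\pi$, it suffices to treat $\pi=N(0,D)$. Let $K=XDX^\top/\sigma^2$. The posterior mean $m=E(\mu\mid y)=K(I+K)^{-1}y$ lies in $\mathcal C$ by Lemma A.1.

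The Bayes risk is $r=E\|\mu-m\|^2=\sigma^2\operatorname{tr}\{K(I+K)^{-1}\}$, and every estimator satisfies $\bar R(\delta,\pi)=r+E\|\delta-m\|^2$. Moreover,
$$EQ(m)=E\mu^\top y-E\|m\|^2=E\|\mu\|^2-E\|m\|^2=r.$$
Taking expectations in (A.10) and adding $r$ proves the inequality in Theorem 4. The case $N=1$ is the first inequality of Theorem 2. The second follows from (A.1), which gives $\bar R^*(\pi)\le2r$.

For the lower bounds, take $X=I$ and $D=\sigma^2I/(2N-1)$. Then $m=y/(2N)$ and $r=n\sigma^2/(2N)$. An average with weights in $\{0,1/N,\dots,1\}$ multiplies each $y_i$ by a multiple of $1/N$. Its average risk is therefore at least
$$r+\frac{E\|y\|^2}{4N^2}=\Big(1+\frac1{2N-1}\Big)r.$$
For $N=1$ this equals $2r$.

For Proposition 1, the identity $\|P_Sy\|^2=y^\top P_Sy$ also gives
$$\|P_Sy-\mu\|^2=(P_Sy-\mu)^\top(\varepsilon-\mu)+\mu^\top\varepsilon .$$
Average with the weights $\hat w_S$, take expectations, and apply the Cauchy–Schwarz inequality with $E\|\varepsilon-\mu\|^2=\|\mu\|^2+\operatorname{tr}\Omega$. ∎

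### A.4 Proof of Theorem 3

Take $\sigma=1$. The posterior mean is an MA rule with risk $\sum_ih_i=B+V$. By (A.1) and the convexity of $x\mapsto1/x$, for every $t>0$ some fixed subset has average risk at most
$$\sum_i\frac{(1+t)h_i}{1-h_i+th_i}\le(1+t)\sum_ih_i\Big(1-h_i+\frac{h_i}t\Big)=B+V+tB+\frac Vt .$$
Minimizing over $t$ proves (i).

For (ii), rescale the columns and $D$ together so that $I\preceq\Gamma=X^\top X\preceq\kappa I$. This changes neither $K$ nor any $P_S$. Let $b=E(\beta\mid y)$ and $z=X^\top(y-Xb)$. Then
$$b=Dz,\qquad \operatorname{Cov}(z)=(\Gamma^{-1}+D)^{-1},\qquad \Delta=E\min_S\|P_Sy-Xb\|^2 .$$
In particular, $1\le(1+d_j)Ez_j^2\le\kappa$.

Write $P_Sy-Xb=Xv$. Then $v_j=-b_j$ for $j\notin S$, and $(\Gamma v)_j=z_j$ for $j\in S$. Put $G_S=\|b_{S^c}\|^2+\|z_S\|^2$. We have
$$G_S\le\|v\|^2+\|\Gamma v\|^2\le(1+\kappa)\|Xv\|^2,$$
and
$$\|Xv\|^2=v^\top\Gamma v\le\|v\|\|z_S\|+\|b_{S^c}\|\|\Gamma v\|\le\|Xv\|\sqrt{(1+\kappa)G_S}.$$
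Since $\min_SG_S=\sum_j\min(d_j^2,1)z_j^2$, it follows that $\Delta\asymp\sum_jd_j^2/(1+d_j)^3$.

After sorting, the $p$ largest eigenvalues satisfy $d_j\le\lambda_j\le\kappa d_j$, and the others are zero. Finally, $\lambda_j^2/(1+\lambda_j)^3=h_j^2(1-h_j)$. ∎

### A.5 Proofs of Theorem 5 and Corollary 2

We use induction on the size of the support $S$ of $b$. If $Xb=P_Sy$, which includes the case $b=0$, there is nothing to prove.

Otherwise choose $v$ supported on $S$ with $Xv=P_Sy-Xb$, and put $z=X^\top(y-Xb)$. Then $v^\top z=\|Xv\|^2>0$, so $v_jz_j>0$ for some $j\in S$. By (4.1), $v_jb_j>0$ for this $j$. Define
$$t=\min\{b_j/v_j:b_jv_j>0\}>0,\qquad b'=b-tv .$$

The support of $b'$ is a proper subset of $S$, and no coordinate has changed sign. For $j\in S$ we have $x_j^\top(y-Xb')=(1+t)z_j$. Hence $b'$ is sign-consistent. Moreover,
$$Xb=\frac t{1+t}P_Sy+\frac1{1+t}Xb'.$$
The induction hypothesis represents $Xb'$ using a chain of subsets of the support of $b'$. Add $S$ to this chain, and complete it to an ordering by inserting models with zero weight. This proves Theorem 5.

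In Corollary 2(i), $Xb$ is the posterior mean and $\sigma^2b=DX^\top(y-Xb)$, so (4.1) holds.

In (ii), discard any zero columns. Every point of $\mathcal C$ then equals $Xb$ with $b_j=\gamma_jx_j^\top y/\|x_j\|^2$ and $0\le\gamma_j\le1$, and this $b$ satisfies (4.1). Apply Theorem 5 to the estimator $\hat\mu_\infty$ of Theorem 4. ∎

### A.6 Proofs of the Results in Examples 5.1–5.2

We use the identity $\|P_Sy-\mu\|^2=\|(I-P_S)\mu\|^2+\|P_S\varepsilon\|^2$.

*Example 5.1.* Group $l$ spans $f$ and $U_l$. The equally weighted average therefore applies the matrix $ff^\top+L^{-1}\sum_lP_{U_l}$ to $y$, and its risk is $1+(g-1)/L$.

If $S$ contains no complete group, its vectors $s_{li}$ are linearly independent, so $P_Sf\to0$ as $\eta\to0$. Choose $\eta$ so that $\|P_Sf\|^2\le1/2$ for all such $S$. Their loss is then at least $g$.

If $S$ contains group $l$, its loss is at least $\|P_{U_l}\varepsilon\|^2$. The minimum of these $L$ variables, each $\chi^2_{g-1}$, is $\{1+o_p(1)\}g$ because $\log L=o(g)$. This proves the lower bound. Also $\{1+(g-1)/L\}(2g+n)\sim g^2$, which gives the asymptotic equality.

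*Example 5.2.* The eigenvalues of $X^\top X$ are $p+1$, once, and $1$ otherwise. With $d=p^{-1/2}$, each eigenvalue $\lambda$ satisfies $\lambda/(1+d\lambda)^2\le1$. The ridge fit thus has squared bias at most $\|\beta\|^2\le4$ and variance at most $1+(p-1)d^2\le2$.

Outside a vanishing fraction of $\Theta^+$, we have $\sum_j\beta_j\ge\sqrt p/2$. Fix such a $\beta$ and let $k=|S|$.

Suppose first that $k\le p^{3/4}$. The vector $f-\sum_{j\in S}u_j$ is orthogonal to model $S$, so the loss is at least
$$\frac{(\sum_{j\notin S}\beta_j)^2}{k+1}\ge\{\tfrac14-o(1)\}p^{1/4}.$$

Suppose next that $k>p^{3/4}$, and put $z_j=u_j^\top\varepsilon$. The model contains all $u_i-u_j$ with $i,j\in S$, so the loss is at least $\sum_{j\in S}(z_j-\bar z_S)^2$.

By the Dvoretzky–Kiefer–Wolfowitz inequality, with probability tending to one, every interval of length $p^{-1/4}$ contains at most $0.4p^{3/4}+2p^{2/3}$ of the $z_j$. This is at most $k/2$ for large $p$. On that event the loss is at least $kp^{-1/2}/8\ge p^{1/4}/8$, simultaneously for all such $S$. ∎
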